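\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title[Bounds for Grimm's problem]{Bounds for Grimm's problem on the prime divisors of consecutive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $n+1,\ldots,n+k$ can be assigned pairwise distinct prime divisors whenever $k\le c(\log n/\log\log n)^{7/2}$, with an effective absolute constant $c>0$. The best exponent known before, obtained by Ramachandra, Shorey and Tijdeman in 1975, was $3$.
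\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

For positive integers $n$ and $k$, Grimm's problem asks for a solution of the system
\begin{equation}\label{eq:1a}
p_1\mid n+1,\ \ldots,\ p_k\mid n+k\quad\text{in pairwise distinct primes } p_1,\ldots,p_k. \tag{1.a}
\end{equation}
Grimm \cite{Gr} conjectured in 1969 that \eqref{eq:1a} is solvable whenever $n+1,\ldots,n+k$ are all composite (for surveys, see \cite[B32]{Guy} and \cite{LM}). Laishram and Shorey \cite{LS} verified this for $n<1.9\cdot 10^{10}$. Erd\H os and Selfridge \cite{ES} observed that the conjecture implies a bound for the gaps between primes which is stronger than any known consequence of the Riemann hypothesis. Work on the problem has therefore concentrated on $g(n)$, the largest $k$ for which \eqref{eq:1a} is solvable, with no assumption of compositeness.

Grimm proved that $g(n)\gg\log n/\log\log n$, and Erd\H os and Selfridge that $g(n)\ge(1+o(1))\log n$. With the help of linear forms in logarithms, Cijsouw and Tijdeman \cite{CT} raised the exponent of $\log n$ to $2$, apart from a power of $\log\log n$. In 1975 Ramachandra, Shorey and Tijdeman \cite{RST} reached the exponent $3$; see Theorem \ref{thm:A} below. To our knowledge this has remained the best lower bound. In the other direction, Laishram and Murty \cite{LM} showed that $g(n)<n^{0.46}$ for large $n$.

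If \eqref{eq:1a} has no solution, then some of the integers $n+1,\ldots,n+k$ have, taken together, fewer prime divisors than their number. Linear forms in logarithms show that many of these integers have many prime divisors. One is thus led to ask how short an interval can be if it contains a non-empty set $T$ of integers such that, for some set $\cP$ of primes,
\begin{equation}\label{eq:1b}
|\cP|\le 3|T|\quad\text{and}\quad |\{p\in\cP: p\mid x\}|\ge r\ \text{ for every } x\in T. \tag{1.b}
\end{equation}
Recently Chen and Korsky \cite{CK} treated a related question, in which $T$ is a union of arithmetic progressions; see Theorem \ref{thm:B}. Their result does not apply to \eqref{eq:1b}, where the multiples of a prime in $T$ may form a thin set without any three-term progression.

In Theorem \ref{thm:3} we prove that \eqref{eq:1b} forces the interval to have length $\gg r^{7/2}$. Together with an estimate of Laurent, Mignotte and Nesterenko \cite{LMN} for two logarithms, this gives Theorem \ref{thm:1}, in which the exponent $3$ of \cite{RST} is replaced by $7/2$. Grimm's conjecture itself remains open.

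\section{Bounds for Grimm's function}\label{sec:2}

Throughout, $c_1,c_2,\ldots$ denote positive absolute constants, $\omega(m)$ is the number of distinct prime divisors of $m$, and $\pi(y)$ is the number of primes not exceeding $y$. The system \eqref{eq:1a} is solvable for $k=1$, and it is not solvable once two powers of $2$ occur among $n+1,\ldots,n+k$. Hence $g(n)$ is a well-defined positive integer, and \eqref{eq:1a} is solvable precisely when $k\le g(n)$.

\begin{thmx}[Ramachandra, Shorey and Tijdeman \cite{RST}]\label{thm:A}
For $n>3$ we have
\begin{equation}\label{eq:2.1}
g(n)\ge c_1\left(\frac{\log n}{\log\log n}\right)^{3}.
\end{equation}
\end{thmx}

We improve this by a power of $\log n$.

\begin{theorem}\label{thm:1}
There is an effectively computable constant $c_2$ such that, for $n\ge 3$,
\begin{equation}\label{eq:2.2}
g(n)\ge c_2\left(\frac{\log n}{\log\log n}\right)^{7/2}.
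\end{equation}
In particular, Grimm's conjecture holds for every block $n+1,\ldots,n+k$ whose length does not exceed the right-hand side of \eqref{eq:2.2}.
\end{theorem}

The reduction of Theorem \ref{thm:1} to the problem \eqref{eq:1b} follows the lines of \cite{CT} and \cite{RST}. It uses Hall's theorem, Erd\H os's device \cite{E} of setting aside for each prime a term divisible by its highest power, and linear forms in the logarithms of rational numbers close to $1$. The gain over \eqref{eq:2.1} comes from the treatment of \eqref{eq:1b}.

Let $P_j$ denote the $j$-th prime. Theorem \ref{thm:1} has the following consequences.

\begin{corollary}\label{cor:2}
\textup{(i)} Let $n\ge3$ and $k\le c_2(\log n/\log\log n)^{7/2}$. Then the product of any $t$ of the integers $n+1,\ldots,n+k$ has at least $t$ distinct prime divisors. Consequently, for every $y$, at most $\pi(y)$ of these integers are free of prime divisors greater than $y$.

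\textup{(ii)} If
\[
P_{j+1}-P_j=o\big((\log P_j/\log\log P_j)^{7/2}\big)\quad\text{as } j\to\infty,
\]
then Grimm's conjecture has at most finitely many exceptions.
\end{corollary}

Theorem \ref{thm:A} gives these statements with $3$ in place of $7/2$. If one only asks that the product of \emph{all} the integers $n+1,\ldots,n+k$ have at least $k$ prime divisors, much longer blocks can be handled; see \cite{RST2}. That result gives no information on subsets, and so it does not bound $g(n)$ from below.

\section{Bounds for intervals containing integers with shared prime divisors}\label{sec:3}

We turn to \eqref{eq:1b}. The nearest earlier result was proved in connection with the problem of Erd\H os and Pomerance \cite{EP} on distinct multiples of $1,\ldots,n$ in an interval.

\begin{thmx}[Chen and Korsky \cite{CK}, Lemma 2.1]\label{thm:B}
Let $\cD$ be a non-empty set of positive integers, let $L\ge4$ be even, and for each $d\in\cD$ let $S_d$ be an arithmetic progression with $L$ terms and difference $d$. Suppose that all the $S_d$ lie in an interval of length $H$, that no positive integer up to $H$ has more than $\kappa$ divisors in $\cD$, and that the union of the $S_d$ has at most $|\cD|$ elements. Then $L^3\le c_3\kappa^2|\cD|$.
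\end{thmx}

Since some $d\in\cD$ is at least $|\cD|$, this gives $H\gg L^4$ when $\kappa$ is bounded. The next theorem has a smaller exponent, but it assumes nothing about the way in which the multiples of a prime are distributed in $T$.

\begin{theorem}\label{thm:3}
There is an effectively computable constant $c_4$ with the following property. Let $r\ge1$, let $T$ be a non-empty subset of a block of $k$ consecutive integers, and let $\cP$ be a set of primes satisfying \eqref{eq:1b}. Then
\begin{equation}\label{eq:3.1}
k\ge c_4r^{7/2}.
\end{equation}
\end{theorem}

The position of the block is arbitrary. By the Chinese remainder theorem, the condition $p\mid x$ may therefore be replaced by $x\equiv a_p\pmod p$, with arbitrary residues $a_p$.

We now compare the two proofs. Chen and Korsky count three-term progressions, and bound their number by that of the congruent pairs in the union of the $S_d$. We count instead the triples $z$, $z+u\delta$, $z+v\delta$ in $T$, where $u$ and $v$ are allowed to grow as the multiples of a prime in $T$ become thinner. For fixed $u,v$, our upper bound (Lemma \ref{lem:5}) is their argument with a general ratio in place of the midpoint. The count of congruent pairs in it is the one that underlies Gallagher's larger sieve \cite{Ga}. Our lower bound (Lemma \ref{lem:6}) averages over subprogressions, in the manner of Varnavides \cite{V}, and holds for sets of any density.

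We do not know whether $7/2$ is best possible in Theorem \ref{thm:3}. The same exponent does occur in an analogous configuration over finite fields. Let $s$ be a prime power, put $F=\mathbb{F}_s$ and $K=\mathbb{F}_{s^2}$, and in $V=K\times K\times F\times K$ consider
\begin{align*}
T&=\{(x,y,x^{s+1},xy^s):x,y\in K\},\\
W_{a,b}&=\{(\xi,a\xi,\nu,a^s\nu+b^s\xi):\xi\in K,\ \nu\in F\}\qquad(a,b\in K).
\end{align*}
Here $T$ is a projected affine part of the Hermitian Veronese variety. There are $s^4=|T|$ subgroups $W_{a,b}$, each of index $s^4$, and they play the role of the groups $p\mathbb{Z}$. The coset $(0,b,0,0)+W_{a,b}$ contains exactly those points of $T$ for which $y=ax+b$. Thus every point of $T$ lies in $r=s^2$ of these cosets. A difference of two distinct points of $T$ lies in at most one $W_{a,b}$: if its first coordinate is non-zero, then $a$ and $b$ are determined, and otherwise its second coordinate is non-zero and it lies in none. Finally, $|V|=s^7=r^{7/2}$. This example proves nothing about the integers, and it is not used below.

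\section{Auxiliary results}\label{sec:4}

We begin with three known results.

\begin{lemma}\label{lem:1}
If \eqref{eq:1a} has no solution, then there is a non-empty subset $I$ of $\{n+1,\ldots,n+k\}$ such that
\begin{equation}\label{eq:4.1}
\omega\Big(\prod_{m\in I}m\Big)<|I|.
\end{equation}
\end{lemma}

\begin{proof}
Apply Hall's theorem \cite{H} on distinct representatives to the sets of prime divisors of $n+1,\ldots,n+k$.
\end{proof}

\begin{lemma}\label{lem:2}
For $2\le x\le y$ we have
\[
\sum_{x<p\le y}\frac1p=\log\frac{\log y}{\log x}+O\Big(\frac1{\log x}\Big),
\]
where $p$ runs over the primes and the implied constant is absolute and effective.
\end{lemma}

\begin{proof}
This follows from Mertens' theorem; see \cite{RS} for an explicit form.
\end{proof}

\begin{proposition}\label{prop:3}
Let $x_1,y_1,x_2,y_2,b_1,b_2$ be positive integers such that $\alpha_1=x_1/y_1$ and $\alpha_2=x_2/y_2$ are greater than $1$ and multiplicatively independent. Let $A_i\ge\max(x_i,\mathrm{e})$ for $i=1,2$, and put
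\begin{gather*}
E=1+\min\Big(\frac{\log A_1}{\log\alpha_1},\frac{\log A_2}{\log\alpha_2}\Big),\qquad
b'=\frac{b_1}{\log A_2}+\frac{b_2}{\log A_1},\\
B=\max(\log b'+\log\log E+0.47,\ 10\log E).
\end{gather*}
If $15\le E\le\min(A_1,A_2)^{3/2}$, then
\[
\log|b_1\log\alpha_1-b_2\log\alpha_2|\ge-35.1\,\frac{B^2\log A_1\log A_2}{(\log E)^3}.
\]
\end{proposition}

\begin{proof}
This is the rational case of Corollaire 3 of Laurent, Mignotte and Nesterenko \cite{LMN}. It is reproduced in Bugeaud \cite[Theorem LMNG]{B}.
\end{proof}

From now on we write
\[
\eps=10^{-6},\qquad A=(\log n)^4 .
\]
The next proposition says that a short block contains few integers which are almost powers of a small prime. Estimates of this kind go back to \cite{RST}.

\begin{proposition}\label{prop:4}
There is an effectively computable constant $c_5$ such that, for $n\ge c_5$ and $k\le A$, at most $(\log n)^{1/2}$ of the integers $n+1,\ldots,n+k$ have the form $ap^{\ell}$ with a prime $p\le A$ and positive integers $\ell$ and $a\le n^{\eps}$.
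\end{proposition}

\begin{proof}
We assume throughout that $n$ exceeds a sufficiently large effective constant. Put
\[
h=\Big\lfloor\frac{\eps\log n}{\log A}\Big\rfloor,\qquad\eta=(\log n)^{-1/3}.
\]
For each integer $m$ of the stated kind fix a representation $m=ap^\ell$, and write $\ell=hf+\ell_0$ with $0\le\ell_0<h$. Since $p^{\ell_0}\le A^h\le n^\eps$, we obtain
\begin{equation}\label{eq:4.2}
m=a^*p^{hf}\quad\text{with an integer } 1\le a^*\le n^{2\eps}.
\end{equation}
Here $f\ge1$ because $m>n$, and $hf\le\log(2n)/\log2\le2\log n$. Hence $f$ takes $O(\log\log n)$ values, while $\lfloor\eta^{-1}\log p\rfloor$ takes $O((\log n)^{1/3}\log\log n)$ values. The number of possible pairs $(f,\lfloor\eta^{-1}\log p\rfloor)$ is therefore at most $(\log n)^{1/2}$. It suffices to show that different integers $m$ give different pairs.

Suppose that $m_1\ne m_2$ give the same pair. With $w=hf$, we then have
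\[
m_1=a_1p_1^w,\qquad m_2=a_2p_2^w,\qquad a_1,a_2\le n^{2\eps},\qquad|\log(p_1/p_2)|<\eta .
\]
If $p_1=p_2$, then $m_1-m_2$ is divisible by $p_1^w>n^{1-2\eps}>k$, which is impossible. We may thus assume that $p_1>p_2$. Put $\alpha_1=p_1/p_2$, $\alpha_2=a_2/a_1$ and
\[
\Lambda=w\log\alpha_1-\log\alpha_2=\log(m_1/m_2).
\]
Using $\log\alpha_1>1/p_1$, we have
\begin{equation}\label{eq:4.3}
0<|\Lambda|\le\frac kn<n^{-1/2}<\frac1A<\log\alpha_1<\eta .
\end{equation}
It follows that
\begin{equation}\label{eq:4.4}
0<\log\alpha_2<2w\log\alpha_1<4\eta\log n .
\end{equation}

If $\alpha_1$ and $\alpha_2$ were multiplicatively dependent, a comparison of the orders at $p_1$ would give $\alpha_2=\alpha_1^j$ with an integer $j$. Then $\Lambda$ would be a non-zero integer multiple of $\log\alpha_1$, contrary to \eqref{eq:4.3}. So they are independent.

We apply Proposition \ref{prop:3} with $b_1=w$, $b_2=1$, $A_1=A$ and $A_2=n^{2\eps}$. By \eqref{eq:4.3} and \eqref{eq:4.4},
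\[
(\log n)^{1/4}\le\frac{\eps}{2\eta}\le E\le1+A\log A\le A^{3/2}=\min(A_1,A_2)^{3/2}.
\]
Moreover $b'\le\eps^{-1}+1$, so that $B=10\log E$. Since $\log A_1\le16\log E$, the proposition yields
\[
\log|\Lambda|\ge-3510\,\frac{\log A_1\log A_2}{\log E}\ge-3510\cdot16\cdot2\eps\log n>-\frac12\log n .
\]
This contradicts \eqref{eq:4.3}.
\end{proof}

For a finite set $T$ of integers and integers $u,v$, let $N_T(u,v)$ be the number of pairs of integers $(z,\delta)$ such that
\begin{equation}\label{eq:4.5}
\delta\ge1\quad\text{and}\quad z,\ z+u\delta,\ z+v\delta\in T .
\end{equation}
The last two lemmas provide an upper bound for this number and a supply of solutions of \eqref{eq:4.5}.

\begin{lemma}\label{lem:5}
Let $T$ be a set of $t\ge1$ integers, let $\cQ$ be a finite set of primes, and let $\rho>0$, $\kappa\ge0$. Suppose that every element of $T$ is divisible by at least $\rho$ primes of $\cQ$, and every difference of two distinct elements of $T$ by at most $\kappa$ primes of $\cQ$. If no prime of $\cQ$ divides $uv(u-v)$, then
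\[
N_T(u,v)\le\frac{|\cQ|t+\kappa t^2}{\rho}.
\]
\end{lemma}

\begin{proof}
We count the triples $(z,\delta,q)$ for which \eqref{eq:4.5} holds, $q\in\cQ$ and $q\mid z+v\delta$. There are at least $\rho N_T(u,v)$ of them.

Fix $q$, and put $x=z+v\delta$, $y=z+u\delta$. Since $u\ne0$, the pair $(z,y)$ determines $(z,\delta)$. From $vy-ux=(v-u)z$ and $q\mid x$ we obtain
\[
y\equiv\lambda z\pmod q,
\]
where $\lambda$ is the non-zero residue class of $(v-u)/v$ modulo $q$. Let $n_q(a)$ denote the number of elements of $T$ in the class $a$ modulo $q$. Multiplication by $\lambda$ permutes the classes. By the Cauchy--Schwarz inequality, the number of triples with the given $q$ is therefore at most
\[
\sum_{a\bmod q}n_q(a)n_q(\lambda a)\le\sum_{a\bmod q}n_q(a)^2=|\{(y,y')\in T^2:q\mid y-y'\}|.
\]
We sum this over $q\in\cQ$. The pairs with $y=y'$ contribute $|\cQ|t$, and each of the other pairs contributes at most $\kappa$.
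\end{proof}

\begin{lemma}\label{lem:6}
Let $p$ be a positive integer, and let $S$ be a set of $s\ge40$ multiples of $p$ in a block of $k$ consecutive integers. Then there are at least $s^2/20$ pairs $(z,d)$, with $z\in S$ and $d$ a positive integer, for which one can find integers $u,v$ satisfying
\[
z+upd\in S,\qquad z+vpd\in S,\qquad 0<|u|,\,|v|,\,|u-v|<\frac{8k}{ps}.
\]
\end{lemma}

\begin{proof}
Let $d$ be an integer with $s/8<d\le s/4$. There are at least $s/8-1\ge s/10$ such integers. The set $S$ meets at most $d$ residue classes modulo $pd$. Those classes which contain at most two elements of $S$ account for at most $2d\le s/2$ elements. Hence there are at least $s/2$ elements $z\in S$ whose class contains two further elements $z+upd$ and $z+vpd$ of $S$. The three elements are distinct and their differences are smaller than $k$ in absolute value. So $|u|$, $|v|$ and $|u-v|$ are positive and smaller than $k/(pd)<8k/(ps)$.
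\end{proof}

\section{Proofs of the theorems}\label{sec:5}

We first deduce Theorem \ref{thm:1} and Corollary \ref{cor:2} from Theorem \ref{thm:3}. The proof of Theorem \ref{thm:3}, which depends only on Lemmas \ref{lem:2}, \ref{lem:5} and \ref{lem:6}, is given last.

\begin{proof}[Proof of Theorem \ref{thm:1}]
Since $g(n)\ge1$, we may assume that $n$ exceeds a sufficiently large effective constant. Put $k=g(n)+1$, so that \eqref{eq:1a} has no solution and $g(n)\ge k/2$. If $k>A$, then \eqref{eq:2.2} holds. Suppose therefore that $k\le A$.

By Lemma \ref{lem:1} there is a non-empty set $I\subseteq\{n+1,\ldots,n+k\}$ satisfying \eqref{eq:4.1}. Choose one of least cardinality, and let $\cP$ be the set of primes dividing some element of $I$. Then
\begin{equation}\label{eq:5.1}
1\le|\cP|<|I|.
\end{equation}
If a prime of $\cP$ divided only one element of $I$, the removal of that element would leave a smaller non-empty set satisfying \eqref{eq:4.1}. Hence every $p\in\cP$ divides two elements of $I$, and so $p<k\le A$.

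For each $p\in\cP$ choose an element $m_p\in I$ at which $\ord_p$ is maximal, and say that $p$ is \emph{attached} to $m_p$. For $m\in I$ put
\[
a(m)=\prod_{p\in\cP,\ m_p\ne m}p^{\ord_p m}.
\]
Each factor of this product divides the non-zero integer $m-m_p$, and is thus smaller than $A$. Consequently
\begin{equation}\label{eq:5.2}
a(m)\le A^{\omega(m)}\qquad\text{for } m\in I.
\end{equation}
By \eqref{eq:5.1}, some $m\in I$ has no prime attached to it. For this element, \eqref{eq:5.2} gives $n<m=a(m)\le A^{|I|}$, whence
\begin{equation}\label{eq:5.3}
|I|>\frac{\log n}{4\log\log n}.
\end{equation}

Again by \eqref{eq:5.1}, fewer than $|I|/2$ elements of $I$ have two or more primes attached to them. Let $m$ be one of the remaining elements. If no prime is attached to $m$, then $a(m)=m>n^\eps$. If exactly one prime $p$ is attached to $m$, then $m=a(m)p^\ell$ with $p\le A$ and $\ell\ge1$. By Proposition \ref{prop:4}, at most $(\log n)^{1/2}$ elements of the latter kind satisfy $a(m)\le n^\eps$. Thus, in view of \eqref{eq:5.3}, the set
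\[
T=\{m\in I:a(m)>n^\eps\}
\]
satisfies
\[
|T|\ge\frac{|I|}2-(\log n)^{1/2}\ge\frac{|I|}3>\frac{|\cP|}3 .
\]
By \eqref{eq:5.2}, every $m\in T$ has at least
\[
r:=\frac{\eps\log n}{4\log\log n}
\]
prime divisors, all of which belong to $\cP$. Hence \eqref{eq:1b} holds, and Theorem \ref{thm:3} gives
\[
g(n)\ge\frac k2\ge\frac{c_4}2\Big(\frac\eps4\Big)^{7/2}\left(\frac{\log n}{\log\log n}\right)^{7/2}.
\]
This proves \eqref{eq:2.2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:2}]
In (i), the system \eqref{eq:1a} has a solution by Theorem \ref{thm:1}, and any $t$ of the integers $n+i$ are divisible by the $t$ corresponding primes $p_i$. If these integers have no prime divisor greater than $y$, then $t\le\pi(y)$.

For (ii), let $n+1,\ldots,n+k$ be composite. Then $P_j\le n<n+k<P_{j+1}$ for some $j$, and $j\to\infty$ as $n\to\infty$. The function $\log x/\log\log x$ is increasing for large $x$. So the hypothesis and \eqref{eq:2.2} give $k<P_{j+1}-P_j\le g(n)$ when $n$ is large enough. Each of the finitely many remaining $n$ is followed by only finitely many consecutive composite numbers.
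\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Since $k\ge1$, we may assume that $r$ exceeds a sufficiently large effective constant. We may also assume that
\begin{equation}\label{eq:5.4}
k\le r^{7/2}.
\end{equation}
Put $t=|T|$, and for a prime $p$ put $T_p=\{x\in T:p\mid x\}$ and $t_p=|T_p|$.

We first discard some primes. Let
\[
\cQ=\{p\in\cP:p>r/4\}.
\]
Every element of $T$ is divisible by at least $3r/4$ primes of $\cQ$, so that
\begin{equation}\label{eq:5.5}
\sum_{p\in\cQ}t_p\ge\frac{3tr}4 .
\end{equation}
By \eqref{eq:5.4} we have $(r/4)^4>k$. Hence
\begin{equation}\label{eq:5.6}
|\{p\in\cQ:p\mid m\}|\le3\qquad\text{for every integer $m$ with } 0<|m|<k.
\end{equation}
Let $\cR$ be the set of those $p\in\cQ$ for which
\begin{equation}\label{eq:5.7}
t_p\ge\frac r{12}\qquad\text{and}\qquad pt_p\ge\frac{tr}8 .
\end{equation}
As $|\cQ|\le3t$, the primes which violate the first inequality contribute at most $tr/4$ to the sum in \eqref{eq:5.5}. A prime which satisfies the first inequality divides two elements of $T$, and is therefore smaller than $k$. By \eqref{eq:5.4} and Lemma \ref{lem:2}, the primes which satisfy the first inequality but not the second contribute at most
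\[
\frac{tr}8\sum_{r/4<p\le r^{7/2}}\frac1p\le\frac{tr}4,
\]
because $\log(7/2)<2$ and $r$ is large. We conclude that
\begin{equation}\label{eq:5.8}
\sum_{p\in\cR}t_p\ge\frac{tr}4 .
\end{equation}

Next we count pairs. By \eqref{eq:5.6}, two distinct elements of $T$ belong together to at most three of the sets $T_p$ with $p\in\cR$. Since $t_p-1\ge r/13$ for these primes, \eqref{eq:5.8} gives
\[
\frac r{13}\cdot\frac{tr}4\le\sum_{p\in\cR}t_p(t_p-1)\le3t^2,
\]
that is,
\begin{equation}\label{eq:5.9}
t\ge\frac{r^2}{156}.
\end{equation}

We now count triples. Put
\[
U=\frac{64k}{tr},\qquad N=\sum_{u,v}N_T(u,v),
\]
where the sum is over the integers $u,v$ with $0<|u|,|v|,|u-v|<U$. It has at most $4U^2$ terms. By \eqref{eq:5.4} and \eqref{eq:5.9},
\[
U\le64\cdot156\,r^{1/2}\le r/4 .
\]
So no prime of $\cQ$ divides $uv(u-v)$ for any term of the sum. In view of \eqref{eq:5.6}, Lemma \ref{lem:5} applies with $\rho=3r/4$ and $\kappa=3$. Since $|\cQ|\le3t$, it gives $N_T(u,v)\le8t^2/r$. Therefore
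\begin{equation}\label{eq:5.10}
N\le\frac{32U^2t^2}r=\frac{2^{17}k^2}{r^3}.
\end{equation}

To bound $N$ from below, apply Lemma \ref{lem:6} with $S=T_p$ for each $p\in\cR$. By \eqref{eq:5.7} we have $t_p\ge40$ and $8k/(pt_p)\le U$. We obtain at least $\sum_{p\in\cR}t_p^2/20$ triples $(p,z,d)$. For each of them fix a pair $u,v$ as in the lemma, and put $\delta=pd$. Then $(z,\delta,u,v)$ is one of the quadruples counted by $N$. Moreover $0<\delta<k$, since $u\delta$ is a non-zero difference of two elements of $T$. By \eqref{eq:5.6}, a given $\delta$ has at most three factorizations $\delta=pd$ with $p\in\cR$, and so each quadruple arises from at most three triples. Together with \eqref{eq:5.7} and \eqref{eq:5.8}, this gives
\begin{equation}\label{eq:5.11}
N\ge\frac1{60}\sum_{p\in\cR}t_p^2\ge\frac1{60}\cdot\frac r{12}\cdot\frac{tr}4=\frac{tr^2}{2880}.
\end{equation}

Combining \eqref{eq:5.10} with \eqref{eq:5.11}, and then using \eqref{eq:5.9}, we arrive at
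\[
k^2\ge\frac{tr^5}{2880\cdot2^{17}}\ge\frac{r^7}{156\cdot2880\cdot2^{17}}>10^{-12}r^7 .
\]
Thus $k>10^{-6}r^{7/2}$ for all sufficiently large $r$, and \eqref{eq:3.1} follows.
\end{proof}

\end{document}
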